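\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\PGSO}{\mathrm{PGSO}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\U}{\mathrm U}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
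\newtheorem{rem}[theo]{Remark}
\newtheorem*{ques}{Questions}
\numberwithin{equation}{section}

\begin{document}

\title{On periods and central $L$-values for $\GSp_6\times\GSp_4$ and $\GU_4\times\GU_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan and Zhang conjectured that certain periods of tempered cusp forms on $\GSp_6\times\GSp_4$ and on $\GU_4\times\GU_2$ detect the central values of $L$-functions of degree $32$ and $20$. For trivial central characters, we prove that a nonzero period forces the central value to be nonzero. The result covers all quaternionic forms of the first pair and all forms of the second pair given by Hermitian spaces. We also prove the converse for theta lifts from $\PGL_4$ to $\GSp_6$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In \cite{GGP}, Gan, Gross and Prasad conjectured that Bessel periods on classical groups detect the central values of tensor product $L$-functions. One direction, that a nonzero period gives a nonzero central value, was proved by Jiang and Zhang \cite{JZ}.

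In \cite{WZ}, Wan and Zhang studied ten further strongly tempered spherical pairs and made the analogous conjecture for each of them. Three of these pairs are reductive:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccc}\hline
model & group & subgroup & representation $\rho$ of the $L$-group\\ \hline
1 & $\GL_4\times\GL_2$ & $\GL_2\times\GL_2$ & $(\wedge^2\otimes\std_2)\oplus\std_4\oplus\std_4^\vee$\\
2 & $\GU_4\times\GU_2$ & $\mathrm G(\U_2\times\U_2)$ & $(\wedge^2\otimes\std_2)\oplus\std_4\oplus\std_4^\vee$\\
3 & $\GSp_6\times\GSp_4$ & $\mathrm G(\Sp_4\times\Sp_2)$ & $\Spin_7\otimes\Spin_5$\\ \hline
\end{tabular}
\end{center}
Pollack, Wan and Zydor proved the implication from periods to $L$-values for the split form of Model 1 and for the split Ginzburg--Rallis model of $\GL_6$ \cite{PWZ1}, \cite{PWZ2}. See \cite{CGT} for recent related work on $\GL_4\times\GL_2$. To our knowledge, the implication has remained open for Models 2 and 3. The method of \cite{PWZ1}, \cite{PWZ2} uses residues of Eisenstein series. It does not apply directly to Model 3, since no simple group has a Levi subgroup of type $C_3\times C_2$.

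In this paper, we treat Models 2 and 3 together. Let $F$ be a number field, and let $C$ be a quaternion algebra over $F$ (possibly split) or a quadratic extension of $F$. Let $W=W_1\perp W_2$ be a Hermitian space over $C$. We suppose that $W_1$ has rank $2$, and that $W_2$ has rank $1$ in the first case and rank $2$ in the second. Put
$$H=\{(g_1,g_2)\in\GU(W_1)\times\GU(W_2)\mid\nu(g_1)=\nu(g_2)\}\subset\GU(W),$$
where $\nu$ is the similitude character, and let $Z$ be the center of $\GU(W)$. Let $\pi$ and $\sigma$ be tempered cuspidal representations of $\GU(W)(\A)$ and $\GU(W_1)(\A)$ with trivial central characters. The period in question is
$$\cP(\varphi,f)=\int_{Z(\A)H(F)\backslash H(\A)}\varphi(g_1,g_2)f(g_1)\,d(g_1,g_2),\qquad\varphi\in\pi,\ f\in\sigma.$$
The nonvanishing conjecture of \cite[\S1.3]{WZ} predicts affirmative answers to the following.
\begin{ques}\leavevmode
\begin{enumerate}
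\item If $\cP\neq0$ on $\pi\otimes\sigma$, is $L(\frac12,\pi\times\sigma,\rho)$ nonzero?
\item If $L(\frac12,\pi\times\sigma,\rho)\neq0$, is $\cP$ nonzero on some member of the global packet of $\pi\otimes\sigma$?
\end{enumerate}
\end{ques}

We answer the first question.
\begin{theo}[Theorem \ref{T:main}]
If $\cP$ does not vanish identically on $\pi\otimes\sigma$, then the partial $L$-function $L^S(s,\pi\times\sigma,\rho)$ continues meromorphically to $\C$, and it is holomorphic and nonzero at $s=\frac12$.
\end{theo}
We do not answer the second question in general. We obtain a converse only for theta lifts from $\PGL_4$ to $\GSp_6$ (Proposition \ref{P:gl4}).

The proof converts $\cP$ into a Bessel period. We lift $\pi$ to the similitude group of the hyperbolic skew-Hermitian space of rank $4$ over $C$. This turns $\cP$ into a period of Shalika type. An accidental isomorphism, which is triality in the quaternionic case, then turns it into a Bessel period for $\SO_8\times\SO_5$ or $\SO_6\times\SO_3$. The theorem of Jiang and Zhang applies when the lift is cuspidal. When it is not, we use a see-saw and the Siegel--Weil formula to express $\cP$ as a Rankin--Selberg integral on $\GL_4\times\GL_4$.

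The transfer of periods by theta lifts is a classical technique (see \cite{Gan}). The combination of theta lifts and triality is due to Chenevier and Lannes \cite{CL}, and Chenevier and Gan \cite{CG} used it to construct the spin lifting from $\GSp_6$ to $\GL_8$. Morimoto \cite{Mor} studied Shalika periods on $\GU(2,2)$ through the isomorphism with $\PGSO(4,2)$.

The paper is arranged as follows. In \S\ref{S:b}, we recall the results on Bessel periods that we need. In \S\ref{S:p}, we define the $L$-functions and state the main theorem. In \S\ref{S:t}, we construct the accidental isomorphisms and compute the Satake parameters of the theta lifts. The main theorem is proved in \S\ref{S:m}.

\subsection*{Notation}
We write $\A$ for the adele ring of $F$ and fix a nontrivial character $\psi$ of $\A/F$. For an algebraic group $\mathcal G$ over $F$, we put $[\mathcal G]=\mathcal G(F)\backslash\mathcal G(\A)$. A \emph{cuspidal representation} is an irreducible subrepresentation of the space of cusp forms. It is \emph{tempered} if all its local components are. Haar measures are chosen compatibly, and their normalization plays no role.

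The letter $S$ denotes a sufficiently large finite set of places. For a finite place $v$, we write $\varpi_v$ for a uniformizer and $q_v$ for the size of the residue field. The Satake parameter of an unramified representation $\tau_v$ is $c(\tau_v)$. We write $[b]$ for the $b$-dimensional irreducible representation of $\SL_2(\C)$. Inside a Satake parameter, $[b]$ stands for $\mathrm{diag}(q_v^{(b-1)/2},\dots,q_v^{(1-b)/2})$. A character is \emph{positive} if its values are positive real numbers.

\section{Bessel periods for special orthogonal groups}\label{S:b}
\subsection{A-parameters}\label{SS:A}
Let $\tau$ be a cuspidal representation of a symplectic or special orthogonal group. The endoscopic classification attaches to $\tau$ an A-parameter
$$\Psi_\tau=\boxplus_i\,\mu_i[b_i].$$
See \cite{A}, and \cite{CZ}, \cite{Is} for groups which are not quasisplit. The $\mu_i$ are selfdual unitary cuspidal representations of general linear groups, and the pairs $(\mu_i,b_i)$ are distinct. For almost all $v$, the image of $c(\tau_v)$ in the standard representation is $\bigoplus_ic(\mu_{i,v})\otimes[b_i]$. By \cite{JS}, this property determines the formal sum.

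The parameter is \emph{generic} if all $b_i=1$. We then regard it as an isobaric representation of a general linear group. We use two facts.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $c(\tau_v)$ is bounded for almost all $v$, then $\Psi_\tau$ is generic. Indeed, a summand with $b_i>1$ gives two eigenvalues of different absolute values.
\item If $\tau$ is a tempered cuspidal representation of an odd special orthogonal group, then every local component of $\Psi_\tau$ is tempered. This holds because $\tau_v$ belongs to the L-packet of $\Psi_{\tau,v}$.
\end{enumerate}

\subsection{The theorem of Jiang and Zhang}\label{SS:JZ}
Let $(J,q)$ be a nondegenerate quadratic space of even dimension at least $4$, with a vector $1\in J$ such that $q(1)=1$. Put $J_0=1^\perp\subset J$, and let
$$\cV=Fe\oplus J\oplus Fe',\qquad q(\alpha e+b+\beta e')=q(b)-\alpha\beta.$$
We write $B(x,y)=q(x+y)-q(x)-q(y)$. For $x,y\in\cV$, we define $x\wedge y\in\mathfrak{so}(\cV)$ by $z\mapsto B(y,z)x-B(x,z)y$. The elements $u(b)=\exp(e\wedge b)$, $b\in J$, form the unipotent radical of the stabilizer of $Fe$.

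For an automorphic form $\Theta$ on $\SO(\cV)(\A)$ and a cusp form $f$ on $\SO(J_0)(\A)$, the Bessel period is
$$\cB(\Theta,f)=\int_{[\SO(J_0)]}\int_{[J]}\Theta(u(b)a)\,\psi(-B(1,b))\,f(a)\,db\,da.$$

\begin{theo}[{\cite[Theorem 5.7]{JZ}}]\label{T:JZ}
Let $\tau$ and $\sigma$ be cuspidal representations of $\SO(\cV)(\A)$ and $\SO(J_0)(\A)$ with generic A-parameters. If $\cB\neq0$ on $\tau\otimes\sigma$, then the complete $L$-function $L(s,\Psi_\tau\times\Psi_\sigma)$ is holomorphic and nonzero at $s=\frac12$.
\end{theo}

\begin{cor}\label{C:JZ}
Suppose that $c(\tau_v)$ is bounded for almost all $v$, that $\sigma$ is tempered, and that $\cB\neq0$ on $\tau\otimes\sigma$. Then $L^S(s,\tau\times\sigma)$ is meromorphic on $\C$, and it is holomorphic and nonzero at $s=\frac12$.
\end{cor}
\begin{proof}
Theorem \ref{T:JZ} applies by (a). The exponents of the unitary generic representation $\Psi_{\tau,v}$ have absolute value less than $\frac12$, and $\Psi_{\sigma,v}$ is tempered by (b). Hence no local Rankin--Selberg factor has a pole at $s=\frac12$. Local factors have no zeros, so we may remove those in $S$.
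\end{proof}

\section{The models of Wan and Zhang}\label{S:p}
\subsection{Groups}
We consider two cases.
\begin{itemize}
\item[(S)] $C$ is a quaternion algebra over $F$, and $W_1,W_2$ have ranks $2,1$.
\item[(U)] $C=E$ is a quadratic extension of $F$, and $W_1,W_2$ have ranks $2,2$.
\end{itemize}
In both cases $C$ carries its standard involution, and $W=W_1\perp W_2$ is a free right $C$-module with a nondegenerate Hermitian form $(\cdot,\cdot)$. We put $G=\GU(W)$ and $G_i=\GU(W_i)$, and define $H$, $Z$ and $\cP$ as in the introduction. The torus $Z$ is $\GL_1$ or $\mathrm{Res}_{E/F}\GL_1$. By Hilbert's Theorem 90, taking quotients by $Z$ commutes with taking rational or adelic points. The space $Z(\A)H(F)\backslash H(\A)$ has finite volume, so $\cP$ converges absolutely.

In case (S), the groups $G,G_1,G_2$ are inner forms of $\GSp_6,\GSp_4,\GSp_2$. If $C$ is split, Morita equivalence identifies them with the similitude groups of symplectic spaces $\cW=\cW_1\perp\cW_2$, $\cW_1$, $\cW_2$ of dimensions $6,4,2$.

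Let $\A^{\times,+}$ be the group of ideles which are positive at the real places where $C$ remains a division algebra. For a similitude group $\mathcal G$, we put $\mathcal G(\A)^+=\nu^{-1}(\A^{\times,+})$ and $\mathcal G(F)^+=\mathcal G(F)\cap\mathcal G(\A)^+$. The local classification of Hermitian forms and the Hasse principle give
\begin{equation}\label{E:nu}
\nu(G_i(\A)^+)=\A^{\times,+},\qquad\nu(G_i(F)^+)=F^\times\cap\A^{\times,+}\qquad(i=1,2).
\end{equation}
In case (U), we use here that the ranks are even. For connected $\mathcal G$, real approximation gives
\begin{equation}\label{E:ra}
\mathcal G(\A)=\mathcal G(F)\mathcal G(\A)^+.
\end{equation}

\subsection{$L$-functions}
In case (S), the dual groups of $G/Z$ and $G_1/Z$ are $\Spin_7(\C)$ and $\Spin_5(\C)=\Sp_4(\C)$. Let $r_0$ and $r_1$ be their spin representations, of dimensions $8$ and $4$. We put
$$L^S(s,\pi\times\sigma,\rho)=L^S(s,\pi\times\sigma,r_0\otimes r_1).$$

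In case (U), the $L$-group of $G/Z$ is $\SL_4(\C)\rtimes\mathrm{Gal}(E/F)$. The exterior square is an isogeny of pinned groups $\SL_4(\C)\to\SO_6(\C)$, and so it extends to
$$r_0:\SL_4(\C)\rtimes\mathrm{Gal}(E/F)\to\SO_6(\C)\rtimes\mathrm{Gal}(E/F)=\mathrm O_6(\C).$$
As usual, the nontrivial element of the Galois group is identified with a reflection. Let $r_1$ be the standard representation of the dual group $\SL_2(\C)$ of $G_1/Z$. We put
$$L^S(s,\pi\times\sigma,\rho)=L^S(s,\pi\times\sigma,r_0\otimes r_1)\,L^S(s,\pi,\std).$$
The last factor is the standard $L$-function of the restriction of $\pi$ to $\U(W)(\A)$. It has degree $8$ over $F$ and corresponds to $\std_4\oplus\std_4^\vee$.

For tempered $\pi$ and $\sigma$, the order of each of these functions at $s=\frac12$ does not depend on $S$.

\subsection{Main theorem}
\begin{theo}\label{T:main}
In case (S) or (U), let $\pi$ and $\sigma$ be tempered cuspidal representations of $G(\A)$ and $G_1(\A)$ with trivial central characters. Suppose that $\cP(\varphi,f)\neq0$ for some $\varphi\in\pi$ and $f\in\sigma$. Then $L^S(s,\pi\times\sigma,\rho)$ continues meromorphically to $\C$, it is holomorphic at $s=\frac12$, and
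$$L^S(\tfrac12,\pi\times\sigma,\rho)\neq0.$$
\end{theo}

\begin{rem}\leavevmode
\begin{itemize}
\item We assume neither that $\pi$ and $\sigma$ are generic nor that they occur with multiplicity one.
\item The conjecture in \cite{WZ} also allows mutually inverse nontrivial central characters, and forms of Model 2 which do not come from Hermitian spaces over $E$. We do not treat these.
\item Like \cite{JZ}, our proof uses the endoscopic classification. It therefore has the same dependence on the stabilized twisted trace formula as \cite{A}.
\end{itemize}
\end{rem}

\section{Theta lifts and accidental isomorphisms}\label{S:t}
\subsection{Overview}
Let $a\mapsto a^*$ be the adjoint involution of $\mathrm{End}_C(W_1)$, and put
$$J=\{b\in\mathrm{End}_C(W_1)\mid b^*=b\}.$$
This is a Jordan algebra of degree $2$. Its dimension is $6$ in case (S) and $4$ in case (U). It has a linear trace $t$ and a nondegenerate quadratic norm $q$, which satisfy
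$$b\bar b=\bar bb=q(b),\qquad\text{where }\bar b=t(b)-b.$$
We form $\cV$, $B$ and $J_0$ from $(J,q,1)$ as in \S\ref{SS:JZ}. Note that $B(1,b)=t(b)$.

Let $V=W_1\oplus W_1$, with the skew-Hermitian form $\langle(x,y),(x',y')\rangle=(x,y')-(y,x')$. Let $G'$ be the identity component of its similitude group. Its center is $Z$. It contains the elements
$$m(a)=\begin{pmatrix}a&\\&a^{*-1}\end{pmatrix},\qquad n(b)=\begin{pmatrix}1&b\\&1\end{pmatrix},\qquad d(\lambda)=\begin{pmatrix}1&\\&\lambda\end{pmatrix}$$
for $a\in\GL_C(W_1)$, $b\in J$ and $\lambda\in\GL_1$. These generate a Siegel parabolic subgroup $P$ with unipotent radical $N=\{n(b)\}$. We embed $G_1$ in $G'$ by
$$\iota(a)=m(a)d(\nu(a))=\mathrm{diag}(a,a).$$
In this section we identify $G'/Z$ with $\PGSO(\cV)$ and study the theta lift of $\pi$ to $G'$.

\subsection{The accidental isomorphism $\PGSO(\cV)\simeq G'/Z$}
The isomorphism itself is classical. We derive it from the Tits--Kantor--Koecher construction in order to keep track of subgroups.

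\begin{lemm}\label{L:iso}
There is an $F$-isomorphism $j:\PGSO(\cV)\to G'/Z$ with the following properties.
\begin{enumerate}
\item $j(u(b))=n(b)$ for $b\in J$.
\item $j$ maps $\SO(J_0)$ isomorphically onto $\iota(G_1)/Z$.
\item $j$ maps the cocharacter which acts on $e,J,e'$ by $\lambda,1,\lambda^{-1}$ to $d(\lambda)^{-1}$.
\end{enumerate}
\end{lemm}
\begin{proof}
The cocharacters in (3) define gradings $\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ on the simple Lie algebras $\mathfrak{so}(\cV)$ and $\mathrm{Lie}(G'/Z)$. By simplicity, $\mathfrak g_0=[\mathfrak g_1,\mathfrak g_{-1}]$, and $\mathfrak g_0$ acts faithfully on $\mathfrak g_1\oplus\mathfrak g_{-1}$. So such an algebra is determined by the products $[[x,y],x']$ with $x,x'\in\mathfrak g_{\pm1}$ and $y\in\mathfrak g_{\mp1}$. These products are symmetric in $x$ and $x'$, so it is enough to know them for $x=x'$.

In $\mathrm{Lie}(G'/Z)$, put $X_b=\left(\begin{smallmatrix}0&b\\0&0\end{smallmatrix}\right)$ and $Y_c=\left(\begin{smallmatrix}0&0\\c&0\end{smallmatrix}\right)$ for $b,c\in J$. Then
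\begin{equation}\label{E:tkk}
[[X_b,Y_c],X_b]=2X_{bcb},\qquad[[Y_c,X_b],Y_c]=2Y_{cbc}.
\end{equation}
Polarizing $b\bar b=q(b)$ gives $bc+\bar c\bar b=B(b,\bar c)$. Multiplying by $b$ on the right, we get
$$bcb=B(b,\bar c)b-q(b)\bar c.$$
In $\mathfrak{so}(\cV)$ we have $[e\wedge b,e'\wedge\bar c]=b\wedge\bar c-B(b,\bar c)\,e\wedge e'$, and therefore
$$[[e\wedge b,e'\wedge\bar c],e\wedge b]=2\,e\wedge\bigl(B(b,\bar c)b-q(b)\bar c\bigr)=2\,e\wedge bcb.$$
The same calculation holds with $(e,b)$ and $(e',\bar c)$ interchanged. Thus $e\wedge b$ and $e'\wedge\bar c$ also satisfy \eqref{E:tkk}. Hence $e\wedge b\mapsto X_b$, $e'\wedge\bar c\mapsto Y_c$ extends to an isomorphism of graded Lie algebras. Let $j$ be the induced isomorphism of adjoint groups. Then (1) and (3) hold.

The centralizer of $X_1$ and $Y_1$ in $G'/Z$ is the connected group $\iota(G_1)/Z$. The group $\SO(J_0)$ embeds in $\PGSO(\cV)$ and centralizes $e\wedge1$ and $e'\wedge1$. Both groups have dimension $10$ in case (S) and $3$ in case (U). This proves (2).
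\end{proof}

By (2), we may regard $\sigma$ as a cuspidal representation of $\SO(J_0)(\A)$. Then $r_1$ is the standard representation of the dual group of $\SO(J_0)$.

We also write $j$ for the isogeny $\SO(\cV)\to G'/Z$. Let $r$ be the representation of ${}^L(G'/Z)$ obtained from the standard representation of ${}^L\SO(\cV)$ through the dual isogeny. In case (S), it is a half-spin representation of $\Spin_8(\C)$, because its weights are the Weyl conjugates of $d^{-1}$ by (3). In case (U), the groups $G/Z$ and $G'/Z$ have the same $L$-group, and $r=r_0$.

\subsection{Theta lifts}\label{SS:theta}
Let $R=\{(g,h)\in G\times G'\mid\nu(g)=\nu(h)\}$ and $\mathbf X=\Hom_C(W_1,W)$. For $x\in\mathbf X$, we have $x^*x\in J$. The Weil representation $\omega$ of $R(\A)$ on $\cS(\mathbf X(\A))$ satisfies
\begin{align}
\omega(g,m(a)d(\nu(g)))\Phi(x)&=\delta(g,a)\,\Phi(g^{-1}xa),\label{E:w1}\\
\omega(1,n(b))\Phi(x)&=\psi(t(b\circ x^*x))\,\Phi(x).\label{E:w2}
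\end{align}
Here $b\circ c=(bc+cb)/2$, and $\delta$ is the positive character which makes \eqref{E:w1} unitary. On the isometry groups we use the splitting of \cite{Ku2}, with trivial splitting characters in case (U). Formula \eqref{E:w1} with $a=1$ is the usual extension to similitudes (see \cite{Ro}, \cite{GT}). Since $x\mapsto g^{-1}xa$ preserves the quadratic form $t(x^*x)$ when $a\in G_1$ and $\nu(a)=\nu(g)$, we have
\begin{equation}\label{E:w3}
\omega(g,\iota(a))\Phi(x)=\Phi(g^{-1}xa).
\end{equation}

At the archimedean places we take $\Phi$ in the dense subspace given by the Fock model. Put $\theta_\Phi(g,h)=\sum_{x\in\mathbf X(F)}\omega(g,h)\Phi(x)$. For $\varphi\in\pi$ and $h\in G'(\A)^+$, choose $g\in G(\A)$ with $\nu(g)=\nu(h)$ and put
$$\theta(\Phi,\varphi)(h)=\int_{[\U(W)]}\theta_\Phi(yg,h)\varphi(yg)\,dy.$$
This does not depend on $g$. By \eqref{E:nu} and \eqref{E:ra}, it extends uniquely to an automorphic form on $G'(\A)$. By \eqref{E:w3}, its central character is trivial. Let $\theta(\pi)$ be the span of these forms.

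We will also use the pair $(\GSp_{2n},\GSO(k,k))$ for other values of $n$ and $k$. Its Weil representation acts on $\cS(\Hom(F^k,F^{2n})(\A))$ by the analogous formulas. We write $\theta_k$ for the lift to $\GSO(k,k)$, and we define lifts in the opposite direction by integrating over $[\SO(k,k)]$. Case (S) with $C$ split is the case $(n,k)=(3,4)$.

We recall two standard facts about isometry groups.

\emph{The tower property} \cite{Ra2}. Consider the theta lift of a cusp form, and its constant term along the stabilizer of an isotropic subspace $X'$. This constant term is a theta lift to the isometry group of $X'^\perp/X'$. For the pair $(\Sp_{2n},\SO(k,k))$ and the lift to $\SO(k,k)$, the group $\GL(X')$ acts on it by $|\det|^n$. By translating $\Phi$ and the cusp form, one applies this to similitude lifts as well.

\emph{The correspondence of cuspidal supports} \cite{Ra1}, \cite{Ku1}, \cite[Chapitre 3]{MVW}, \cite{Mi}. Suppose that a representation of $\Sp_{2n}(F_v)$ and a representation of $\SO(k,k)(F_v)$ correspond, and that one of them is unramified. Then both are subquotients of unramified principal series, and their standard parameters $c$ and $c'$ satisfy
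\begin{equation}\label{E:ral}
c'=c\oplus[2k-2n-1]\quad(k>n),\qquad c=c'\oplus[2n+1-2k]\quad(k\leq n).
\end{equation}
For unitary groups of the same even rank, with trivial splitting characters, the cuspidal supports agree up to duality. This includes the split places. If an unramified representation of $\GL_4(F_v)$ corresponds to a representation of $\GL_k(F_v)$ with $k<4$, then its Satake parameter contains $[4-k]$.

\begin{lemm}\label{L:cusp}
Let $\pi$ be tempered.
\begin{enumerate}
\item If $C$ is a division algebra, then $\theta(\pi)$ is cuspidal.
\item If $C$ is a split quaternion algebra, then $\theta_3(\pi)$ is cuspidal. If moreover $\theta_3(\pi)=0$, then $\theta(\pi)$ is cuspidal.
\end{enumerate}
\end{lemm}
\begin{proof}
Choose a finite place $v$ at which $C$ splits and $\pi_v$ is unramified. The standard parameter of $\pi_v$ contains no $[b]$ with $b\geq2$. So $\pi_v$ does not correspond to a representation of $\SO(k,k)$ with $k\leq2$ in case (S), or of $\GL_k$ with $k\leq2$ in case (U). In (1), all the lower steps of the tower have this form at $v$. In (2), all of them except $\SO(3,3)$ do. The lemma now follows from the tower property.
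\end{proof}

\subsection{The near equivalence class}
The results just recalled determine an unramified similitude lift only up to a quadratic twist. Such a twist changes the $L$-function in Theorem \ref{T:main}, so we have to remove the ambiguity. For $n=3$, part (1) of the next lemma is the computation behind the spin lifting of \cite{CG}.

\begin{lemm}\label{L:unr}
Let $v$ be a finite place at which the groups are unramified. Let $\pi_v$ and $\Sigma_v$ be irreducible unramified representations of the two members of one of the pairs below, with trivial central characters. Suppose that $\pi_v$ is tempered and that $\Hom_{R(F_v)}(\omega_v\otimes\pi_v,\Sigma_v)\neq0$.
\begin{enumerate}
\item For $(\GSp_{2n},\GSO(n+1,n+1))$, the image of $c(\Sigma_v)$ in either half-spin representation is conjugate to $\Spin(c(\pi_v))$.
\item For $(\GSp_{2n},\GSO(n,n))$, the image of $c(\Sigma_v)$ in the sum of the half-spin representations is conjugate to $\Spin(c(\pi_v))$.
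\item For $(G,G')$ in case (U), $r(c(\Sigma_v))$ is conjugate to $r_0(c(\pi_v))$.
\end{enumerate}
\end{lemm}
\begin{proof}
We drop $v$ from the notation. The correspondence of cuspidal supports and the triviality of the central character show that $c(\Sigma)$ is bounded. So is $c(\pi)$. It is therefore enough to compare the inducing characters up to positive characters, and we ignore positive characters from now on.

If we are in (3) and $v$ splits in $E$, then $G$ and $G'$ are generated by their centers and their isometry groups $\GL_4$. The exterior square of $\SL_4(\C)$ is selfdual, so the claim follows from the case of isometry groups.

In the remaining cases, $\omega$ acts on $\cS(\Hom_K(X,\cW))$. Here $K=F$ or $E$, the space $\cW$ is a split symplectic or Hermitian space over $K$, and $X$ is a Lagrangian of the other space. Let $n$ be the Witt index of $\cW$. Choose an irreducible quotient of the Jacquet module $\Sigma_N$, say $m(a)d(\lambda)\mapsto\tau(a)\mu(\lambda)$. By \eqref{E:w2}, we have $\omega_N=\cS(\mathcal X)$, where $\mathcal X$ is the set of maps with isotropic image. By \eqref{E:w1}, the representation
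$$(\pi^\vee\otimes\mu\circ\nu)\boxtimes\tau$$
is a quotient of $\cS(\mathcal X)$, on which $(g,a)$ acts by $\Phi\mapsto\Phi(g^{-1}\cdot a)$. Hence it is a quotient of $\cS(\mathcal X_l)$ for some $l$, where $\mathcal X_l$ consists of the maps of rank $l$.

Fix an isotropic subspace $Y\subset\cW$ of dimension $l$ and a subspace $X_0\subset X$ of codimension $l$. Then $\cS(\mathcal X_l)$ is induced from the representation $\cS(\mathrm{Isom}(X/X_0,Y))$ of the product of their stabilizers. The group $\GL(X_0)$ acts trivially on this space. So does every similitude of $\cW$ which fixes $Y$ pointwise. The irreducible quotients of this space under $\GL(Y)\times\GL(X/X_0)$ have the form $\kappa^\vee\boxtimes\kappa$. By Bernstein's second adjointness, one such quotient occurs in a Jacquet module of $(\pi^\vee\otimes\mu\circ\nu)\boxtimes\tau$.

If $l<n$, the cuspidal support of $\pi$ would contain that of the trivial representation of the isometry group of $Y^\perp/Y$. This contradicts the boundedness of $c(\pi)$, so $l=n$. Parametrize each Siegel Levi subgroup by its action on the Lagrangian and by $\nu$. Then $\pi$ is a subquotient of the representation induced from $\kappa\boxtimes\mu$. Likewise $\Sigma$ is a subquotient of the representation induced from $\tau\boxtimes\mu$. In (2) and (3) we have $\tau=\kappa$, and in (1) the representation $\tau$ is a subquotient of $\kappa\times\mathbf 1$. This proves (3).

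For (1) and (2), let $a_1,\dots,a_n$ be the Satake parameters of $\kappa$, and put $a_{n+1}=1$. The weights of the spin representation are the cocharacters with similitude factor $\lambda$ which act on each basis vector of $Y$ by $1$ or $\lambda$. So $\Spin(c(\pi))$ has the eigenvalues
$$\mu(\varpi)\prod_{i\in I}a_i,\qquad I\subset\{1,\dots,n\}.$$
In the same way, the eigenvalues of $c(\Sigma)$ in a half-spin representation are $\mu(\varpi)\prod_{i\in I}a_i$, where $I$ runs over the subsets of $\{1,\dots,\dim X\}$ of a fixed parity. Both assertions follow.
\end{proof}

\section{The proof of the main theorem}\label{S:m}
\subsection{Reduction to Bessel periods}
Let $x_0\in\mathbf X(F)$ be the inclusion of $W_1$ in $W$.

\begin{prop}\label{P:unf}
For $\varphi\in\pi$, $f\in\sigma$ and $\Phi\in\cS(\mathbf X(\A))$, we have
\begin{equation}\label{E:unf}
\cB(\theta(\Phi,\varphi)\circ j,f)=\int_{\U(W_2)(\A)\backslash\U(W)(\A)}\Phi(y^{-1}x_0)\,\cP(\pi(y)\varphi,f)\,dy.
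\end{equation}
In particular, $\cP\neq0$ on $\pi\otimes\sigma$ if and only if $\cB\neq0$ on $(\theta(\pi)\circ j)\otimes\sigma$.
\end{prop}
\begin{proof}
Let $\Omega=\{x\in\mathbf X\mid x^*x=1\}$ be the variety of isometric embeddings of $W_1$ in $W$. The stabilizer of $x_0$ in $\U(W)$ is the connected group $\U(W_2)$. By Witt's theorem, $\U(W)$ acts transitively on the points of $\Omega$ over $F$ and over each $F_v$. By Lang's theorem, the same holds for integral points at almost all places. So $y\mapsto y^{-1}x_0$ is a homeomorphism from $\U(W_2)(\A)\backslash\U(W)(\A)$ onto the closed subset $\Omega(\A)$ of $\mathbf X(\A)$. The invariant measure on this subset is a tempered distribution. Since $\varphi$ and $f$ are bounded, all the integrals below converge absolutely.

Put $\Theta=\theta(\Phi,\varphi)$ and $\Theta_\psi(h)=\int_{[J]}\Theta(n(b)h)\psi(-t(b))\,db$. By \eqref{E:w2}, only the terms of $\theta_\Phi$ indexed by $\Omega(F)$ contribute to $\Theta_\psi$. Unfolding the sum, we get
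$$\Theta_\psi(h)=\int_{\U(W_2)(\A)\backslash\U(W)(\A)}\omega(yg,h)\Phi(x_0)\int_{[\U(W_2)]}\varphi(uyg)\,du\,dy$$
for $h\in G'(\A)^+$ and $\nu(g)=\nu(h)$.

Let $a\in G_1(\A)^+$ and $h=\iota(a)$. By \eqref{E:nu}, we can take $g=(a,a')\in H(\A)^+$. Conjugation by $g$ preserves $\U(W)(\A)$, $\U(W_2)(\A)$ and their Haar measures, so we may replace $y$ by $gyg^{-1}$. Since $g^{-1}x_0a=x_0$, formula \eqref{E:w3} gives $\omega(gy,\iota(a))\Phi(x_0)=\Phi(y^{-1}x_0)$. Thus
$$\Theta_\psi(\iota(a))=\int_{\U(W_2)(\A)\backslash\U(W)(\A)}\Phi(y^{-1}x_0)\int_{[\U(W_2)]}\varphi((a,ua')y)\,du\,dy.$$
Multiply by $f(a)$ and integrate over $Z(\A)G_1(F)^+\backslash G_1(\A)^+$, which is $[G_1/Z]$ by \eqref{E:ra}. By Lemma \ref{L:iso}, the left side becomes $\cB(\Theta\circ j,f)$. On the right side, \eqref{E:nu} shows that the integrals over $a$ and $u$ combine to an integral over $Z(\A)H(F)^+\backslash H(\A)^+=[H/Z]$. This proves \eqref{E:unf}.

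If $\cP=0$, then $\cB=0$ by \eqref{E:unf}. Suppose that $\cP(\varphi,f)\neq0$. The function $y\mapsto\cP(\pi(y)\varphi,f)$ is bounded, continuous and nonzero at $y=1$. So the right side of \eqref{E:unf} is a continuous functional of $\Phi$. It is nonzero on any nonnegative function which is positive at $x_0$ and supported sufficiently near $x_0$. By density, it is nonzero on some $\Phi$ whose archimedean component lies in the Fock model.
\end{proof}

\begin{prop}\label{P:cusp}
Theorem \ref{T:main} holds if $\theta(\pi)$ is cuspidal.
\end{prop}
\begin{proof}
By Proposition \ref{P:unf}, there are $\Theta\in\theta(\pi)$ and $f\in\sigma$ with $\cB(\Theta\circ j,f)\neq0$. The cusp form $\Theta$ is a finite sum of its projections to mutually orthogonal cuspidal representations of $(G'/Z)(\A)$. Choose one of them, say $\Sigma$, such that the projection of $\Theta$ has nonzero period. The projection to $\Sigma$ gives a nonzero element of $\Hom_{R(F_v)}(\omega_v\otimes\pi_v,\Sigma_v)$ for every finite $v$. By Lemma \ref{L:unr},
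$$r(c(\Sigma_v))\sim r_0(c(\pi_v))\qquad\text{for almost all }v.$$

The space $\Sigma\circ j$ consists of cusp forms on $\SO(\cV)(\A)$. It has an irreducible summand $\tau$ such that $\cB\neq0$ on $\tau\otimes\sigma$. Each $\tau_v$ is a constituent of $\Sigma_v\circ j$. Hence its standard Satake parameter is $r_0(c(\pi_v))$ for almost all $v$. This parameter is bounded, and
$$L^S(s,\tau\times\sigma)=L^S(s,\pi\times\sigma,r_0\otimes r_1).$$
By Corollary \ref{C:JZ}, this function is meromorphic on $\C$, and it is holomorphic and nonzero at $s=\frac12$. This finishes case (S).

In case (U), it remains to treat $L^S(s,\pi,\std)$. Since $\theta(\pi)\neq0$, some cuspidal constituent $\pi_0$ of the restriction of $\pi$ to $\U(W)(\A)$ has a nonzero lift to $\U(V)$. By the proof of Lemma \ref{L:cusp}, this is the first occurrence of $\pi_0$ in the tower. We also have $\dim V=\dim W$. In this situation the Rallis inner product formula shows that the complete standard $L$-function of $\pi_0$ is holomorphic and nonzero at $s=\frac12$ (see \cite[\S10]{Y}, \cite{GQT}). Its local factors have no poles in $\mathrm{Re}(s)>0$, because $\pi_0$ is tempered. So $L^S(s,\pi,\std)$ is also holomorphic and nonzero at $s=\frac12$.
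\end{proof}

By Lemma \ref{L:cusp}, Theorem \ref{T:main} is now proved in case (U), and in case (S) when $C$ is a division algebra.

\subsection{See-saw}
From now on $C$ is a split quaternion algebra, so that $G=\GSp(\cW)$. Put $G''=\GSO(3,3)$, and fix an isomorphism $G''/Z\simeq\PGL_4$. The half-spin representations become the standard representation of $\SL_4(\C)$ and its dual. The stabilizer of an isotropic line becomes a parabolic subgroup of type $(2,2)$. The stabilizers of Lagrangians become the parabolic subgroups of types $(3,1)$ and $(1,3)$. We use the see-saw
$$\xymatrix{
\GSp_6\ar@{-}[d]\ar@{-}[drr]&&\mathrm G(\SO(3,3)\times\SO(3,3))\ar@{-}[d]\ar@{-}[dll]\\
H&&G''.
}$$
We first determine the lifts to $G''$ of $\sigma$ and of the constant function on $\GSp_2$.

Let $\Pi'$ be the usual automorphic realization of $\Psi_\sigma$ on $\PGL_4(\A)$. If $\Psi_\sigma$ is cuspidal, it is a space of cusp forms. Otherwise $\Psi_\sigma=\sigma_1\boxplus\sigma_2$ with distinct cuspidal representations $\sigma_1,\sigma_2$ of $\PGL_2(\A)$. Then $\Pi'$ is the space of Eisenstein series attached to the unitarily induced representation $\sigma_1\times\sigma_2$. In both cases $\Pi'$ is irreducible, globally generic, selfdual and tempered.

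\begin{lemm}\label{L:sigma}
The space $\theta_3(\sigma)$ is zero or equal to $\Pi'$.
\end{lemm}
\begin{proof}
Since $\sigma$ is tempered, \eqref{E:ral} shows that $\theta_k(\sigma)=0$ for $k\leq1$. Let $\mathcal F\in\theta_3(\sigma)$. By the tower property, its constant terms of types $(3,1)$ and $(1,3)$ vanish. Its constant term along the parabolic subgroup $Q$ of type $(2,2)$ is cuspidal, and the center of the Levi subgroup acts on it by $\delta_Q^{1/2}$. So this constant term lies in a sum of irreducible representations induced from unitary cuspidal representations.

We apply Lemma \ref{L:unr} (1) to these representations and to the cuspidal representations to which $\theta_3(\sigma)$ projects nontrivially. It shows that each of them is nearly equivalent to $\Psi_\sigma$. By \cite{JS}, each of them is isomorphic to $\Psi_\sigma$.

If $\Psi_\sigma$ is cuspidal, it follows that $\mathcal F$ is a cusp form in $\Pi'$. Suppose that $\Psi_\sigma=\sigma_1\boxplus\sigma_2$. Then $\mathcal F$ has cuspidal support $(\sigma_1,\sigma_2)$. By Franke's theorem \cite{Fr}, it is a finite sum $\sum_k\frac{d^k}{ds^k}E(\phi_k,s)|_{s=0}$ of derivatives of Eisenstein series, with $\phi_k\in\sigma_1\times\sigma_2$. Since $\sigma_1\not\simeq\sigma_2$, the $(\sigma_1,\sigma_2)$-part of its constant term is $\sum_k(\log\delta_Q)^k\phi_k$, for a suitable normalization of $s$. We have seen that the center of the Levi subgroup acts on the constant term by a character. So $\phi_k=0$ for $k>0$, and $\mathcal F\in\Pi'$. The lemma follows because $\Pi'$ is irreducible.
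\end{proof}

Next we consider the pair $(\GSp(\cW_2),G'')$. Let $\Phi\in\cS(\Hom(F^3,\cW_2)(\A))$. Let $\widehat\Phi\in\cS(\A^6)$ be its image in the Schr\"odinger model in which $\mathrm O(3,3)$ acts linearly. We call $\Phi$ \emph{regular} if the function $g\mapsto(\omega(g,1)\Phi)^{\wedge}(0)$ on $\SL_2(\A)$ is zero. Regular functions form a subrepresentation.

For regular $\Phi$, the theta series in the second model is a sum over the nonzero vectors of $F^6$. Hence $\theta_\Phi(g,h)$ is rapidly decreasing in $g$, with a bound of moderate growth in $h$. So the integral
$$I(\Phi)(h)=\int_{[\SL_2]}\theta_\Phi(yg,h)\,dy\qquad(\nu(g)=\nu(h))$$
converges and defines a function on $[\PGL_4]$.

For any $\Phi$, the function $g\mapsto(\omega(g,1)\Phi)^{\wedge}(0)$ lies in the normalized principal series induced from $|\cdot|^2$. Choose a finite place $v$ at which $\Phi$ is fixed by the standard maximal compact subgroup of $\SL_2(F_v)$. This principal series and the trivial representation have different Satake parameters. So there is a spherical Hecke operator $\alpha$ on $\SL_2(F_v)$ such that
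\begin{equation}\label{E:alpha}
\omega(\alpha)\Phi\text{ is regular},\qquad\int_{\SL_2(F_v)}\alpha(y)\,dy=1.
\end{equation}

Let $Q'$ be the standard parabolic subgroup of $\PGL_4$ of type $(3,1)$. Let $\mathcal E$ be the space of values at $s=\frac12$ of the Eisenstein series $E(h,\phi_s)$, where $\phi_s$ is a standard section of the normalized induction of $\delta_{Q'}^{s-1/2}$. These series are holomorphic at $s=\frac12$. The space $\mathcal E$ is irreducible, since it is unitarily induced. By the functional equation, the parabolic subgroup of type $(1,3)$ gives the same space.

\begin{lemm}\label{L:sw}
The functions $I(\Phi)$ with $\Phi$ regular form the space $\mathcal E$.
\end{lemm}
\begin{proof}
We use the regularized Siegel--Weil formula for $(\Sp_2,\mathrm O(3,3))$, which is the boundary case of the first term identity (\cite[\S7]{GQT}; see also \cite{Moe}). It says that the regularized theta integral is a fixed nonzero multiple of the Siegel Eisenstein series on $\mathrm O(3,3)$ attached to the section $h\mapsto\omega(1,h)\Phi(0)$, evaluated at its center of symmetry. For regular $\Phi$, the regularized integral is the convergent one.

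Let $\varepsilon\in\mathrm O(3,3)(F)$ be the reflection which interchanges the third vectors of the two standard Lagrangians. On $\SO(3,3)(\A)$, the Siegel Eisenstein series is a sum of two Eisenstein series, one for each family of Lagrangians. Their sections come from the functionals
$$\ell(\Phi)=\Phi(0),\qquad\ell'(\Phi)=\omega(1,\varepsilon)\Phi(0)=\int_{\cW_2(\A)}\Phi(0,0,w)\,dw.$$
These sections extend to $G''(\A)$ as $h\mapsto\ell(\omega(g,h)\Phi)$ and $h\mapsto\ell'(\omega(g,h)\Phi)$, where $\nu(g)=\nu(h)$.

The extensions are invariant under the center, and by \eqref{E:w1} they transform under the diagonal torus by positive characters. On $\SO(3,3)$, these characters are the square roots of the modulus characters of the two parabolic subgroups. A positive character of the torus is determined by its restrictions to $\SO(3,3)$ and to the center. So the extensions lie in the representations of $\PGL_4(\A)$ unitarily induced from the trivial character.

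We apply the Siegel--Weil formula to the translates of $\Phi$ by the finite adelic points of $R$. Up to $G''(F)$ and the center, every element of $G''(\A)$ is an element of $\SO(3,3)(\A)$ times a finite adelic point of $G''$. It follows that $I(\Phi)\in\mathcal E$.

It remains to show that $I\neq0$. Let $x:F^3\to\cW_2$ be surjective. The maps which induce the same alternating form on $F^3$ as $x$ form a single free $\SL_2$-orbit. So the corresponding Fourier coefficient of $I(\Phi)$ at the identity is $\int_{\SL_2(\A)}\Phi(y^{-1}x)\,dy$. This integral is nonzero for some $\Phi$, and by \eqref{E:alpha} we may take $\Phi$ to be regular.
\end{proof}

\begin{prop}\label{P:gl4}
Let $\Pi$ be a cuspidal representation of $\PGL_4(\A)$ whose theta lift $\theta(\Pi)$ to $\GSp_6(\A)$ is cuspidal. Let $\sigma$ be a tempered cuspidal representation of $\GSp_4(\A)$ with trivial central character. Then $\cP\neq0$ on $\theta(\Pi)\otimes\sigma$ if and only if
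$$\theta_3(\sigma)\neq0\qquad\text{and}\qquad L^S(\tfrac12,\Pi\times\Pi')\neq0.$$
For every tempered irreducible constituent $\pi$ of $\theta(\Pi)$, we have
\begin{equation}\label{E:fac}
L^S(s,\pi\times\sigma,\rho)=L^S(s,\Pi\times\Pi')\,L^S(s,\Pi^\vee\times\Pi'),
\end{equation}
and the value of this function at $s=\frac12$ is $|L^S(\frac12,\Pi\times\Pi')|^2$.
\end{prop}
\begin{proof}
Formula \eqref{E:fac} follows from Lemma \ref{L:unr} (2). Both factors are holomorphic at $s=\frac12$. Their values there are complex conjugates, because $\Pi$ and $\Pi'$ are unitary and $\Pi'$ is selfdual.

The space $\theta(\Pi)$ is spanned by the lifts $\theta(\Phi_1\otimes\Phi_2,\xi)$, where $\xi\in\Pi$ and $\Phi_i\in\cS(\Hom(F^3,\cW_i)(\A))$. The functional $\cP(\cdot,f)$ is invariant under $\Sp(\cW_2)(\A)$. By \eqref{E:alpha}, we can make $\Phi_2$ regular without changing the period. The functions $\xi$ and $f$ decrease rapidly, and so does $\theta_{\Phi_2}$ in its first variable. We may therefore change the order of integration, and we obtain
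$$\cP(\theta(\Phi_1\otimes\Phi_2,\xi),f)=\int_{[\PGL_4]}\xi(h)\,\theta_3(\Phi_1,f)(h)\,I(\Phi_2)(h)\,dh.$$
This vanishes if $\theta_3(\sigma)=0$. Suppose that $\theta_3(\sigma)\neq0$. By Lemmas \ref{L:sigma} and \ref{L:sw}, the period is not identically zero if and only if some Rankin--Selberg integral
$$\mathcal Z(s)=\int_{[\PGL_4]}\xi(h)\,\xi'(h)\,E(h,\phi_s)\,dh\qquad(\xi\in\Pi,\ \xi'\in\Pi')$$
is nonzero at $s=\frac12$.

Since $\xi$ is cuspidal, $\mathcal Z(s)$ unfolds to Whittaker functions \cite{JS}. For factorizable data,
$$\mathcal Z(s)=\frac{L^S(s,\Pi\times\Pi')}{\zeta_F^S(4s)}\prod_{v\in S}\mathcal Z_v(s).$$
The representation $\Pi_v$ is unitary and generic, and $\Pi'_v$ is tempered. Hence each $\mathcal Z_v(s)$ converges absolutely near $s=\frac12$. It is nonzero at $s=\frac12$ for suitable data, and the local $L$-factor is finite and nonzero there. The proposition follows.
\end{proof}

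\begin{rem}
We have $\theta_3(\sigma)\neq0$ whenever $\sigma$ is globally generic \cite{So}. For such $\sigma$, Proposition \ref{P:gl4} shows that a nonzero central value gives a nonzero period on some constituent of $\theta(\Pi)$. This is the converse mentioned in the introduction.
\end{rem}

\subsection{End of the proof}
We do not know that $\pi$ has multiplicity one, so we first choose a suitable realization of it. In this subsection, lifts from $G''$ to $G$ are taken with respect to $\psi^{-1}$. They are then adjoint to $\theta_3$ for the Petersson products. Proposition \ref{P:gl4} holds for any choice of the additive character.

Let $\mathcal T$ be the sum of those spaces $\theta(\Pi)$ which are cuspidal, where $\Pi$ runs over the cuspidal representations of $\PGL_4(\A)$. The space of cusp forms on $(G/Z)(\A)$ is $\mathcal T\oplus\mathcal T^\perp$. Each projection of $\pi$ is zero or isomorphic to $\pi$, and $\cP$ is nonzero on at least one of them. The $L$-function depends only on the isomorphism class of $\pi$. So we may assume that $\pi\subset\mathcal T$ or $\pi\subset\mathcal T^\perp$.

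Suppose that $\pi\subset\mathcal T$. Then $\pi$ is contained in the sum of the $\pi$-isotypic parts of the cuspidal spaces $\theta(\Pi)$. So one of these spaces contains a copy of $\pi$ with nonzero period against $\sigma$. The theorem follows from Proposition \ref{P:gl4}.

Suppose that $\pi\subset\mathcal T^\perp$. We claim that $\theta_3(\pi)=0$. If not, Lemma \ref{L:cusp} gives a cuspidal representation $\Pi$ which is not orthogonal to $\theta_3(\pi)$. By adjointness, $\theta(\Pi)$ is not orthogonal to $\pi$. Since $\pi\subset\mathcal T^\perp$, the space $\theta(\Pi)$ is not cuspidal. By the tower property, $\Pi$ has a nonzero cuspidal lift to $\Sp_{2n}$ for $n=1$ or $n=2$. Let $\pi_0$ be an irreducible constituent of this lift. Applying \eqref{E:ral} twice, we find that the cuspidal constituents of $\pi|_{\Sp_6(\A)}$ have the A-parameter
$$\Psi_{\pi_0}\boxplus\mathbf 1[5-2n]\boxplus\mathbf 1[1].$$
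For $n=1$, this contradicts the temperedness of $\pi$. For $n=2$, the summand $\mathbf 1[1]$ is repeated, which is impossible by \S\ref{SS:A}. This proves the claim.

By Lemma \ref{L:cusp}, $\theta(\pi)$ is therefore cuspidal, and Proposition \ref{P:cusp} applies. This completes the proof of Theorem \ref{T:main}. \qed

\end{document}
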